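# A SHORT PROOF OF THE UNIFORM EXPANSION FOR VON MISES PROCESSES OF RESIDUALS

Claude

*Autonomous unpublished manuscript*

Müller, Schick and Wefelmeyer derived efficient predictors in autoregressive models from a uniform stochastic expansion of smoothed and weighted von Mises statistics of residuals. We give a short, self-contained proof of this expansion. The estimated parameter is handled by one second moment inequality for martingales, without Taylor expansion of the kernel, discretization of the parameter or chaining. The argument also weakens the assumptions. It needs one derivative of the kernel, a square-integrable gradient of the autoregression function, and a bandwidth $b$ with $nb^4\to0$ and $nb^3\to\infty$, whatever the dimension of the parameter.

**1. Introduction.** Suppose a stationary time series follows the autoregression $X_i=r_\vartheta(\mathbf X_{i-1})+\varepsilon_i$, with a $d$-dimensional parameter $\vartheta$ and independent centered innovations with density $f$. By iterating the recursion, a conditional expectation of a function of the next $m$ observations, given the present state, takes the form

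$$\psi(h,f)=\int\cdots\int h(y_1,\dots,y_m)\prod_{j=1}^m f(y_j)\,dy_j,$$

where $h$ depends on $\vartheta$. Müller, Schick and Wefelmeyer [6] estimate it by replacing $f$ with a kernel estimator $\tilde f$ built from residuals, or with a weighted version $\tilde f_w$. Their main result, Theorem 2.1 together with its parameter-dependent form Theorem 2.2, expands these estimators uniformly in $h$. Their results on conditional distribution functions, quantiles and efficiency rest on it.

The hard part is to compare $\tilde f$ with the kernel estimator $\hat f$ built from the innovations, in a weighted $L_1$-norm and up to $o_p(n^{-1/2})$. Control of the bias requires a bandwidth with $nb^4\to0$. A Taylor expansion of the kernel leaves a remainder whose direct bound, $(nb^2)^{-1}$, is then of larger order than $n^{-1/2}$. So one has to exploit cancellation. Since the estimator of $\vartheta$ depends on the whole sample, this must be done uniformly near $\vartheta$.

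In [6] the comparison, and its analogue for $\tilde f_w$, are imported from Theorems 3.1–3.3 of [5]. They are used with a twice continuously differentiable kernel, a moment of order $5/2$ for the gradient of $r_\vartheta$, and the condition $nb^{d_*}\to\infty$, where $d_*=(50+20d)/(14+5d)$. Theorem 2.2 of [6] also uses a modification of van der Vaart's theorem [11] on smoothed empirical processes, and the Fréchet–Kolmogorov theorem.

We prove both theorems without any of these results. For a fixed parameter value $\vartheta+u$, center each summand of the linearized kernel estimator at its conditional expectation. This gives a martingale $M(u)$. Its gradient in $u$ is again a martingale, of size $(nb^3)^{-1/2}$. Two elementary facts now apply.

1. The oscillation of a function over a ball of radius $\rho$ in $\mathbb R^d$ is at most $8\rho$ times the $L_{2d}$-average of its gradient.
2. Squared $L_{2d}$-norms of martingales obey the same bound as variances, up to a factor $2d-1$.

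Hence $M$ oscillates by $O_p(n^{-1/2}(nb^3)^{-1/2})$ over a ball of radius $Cn^{-1/2}$, which is negligible. The conditional expectations inherit the smoothness of $f$ and can be differentiated directly.

Neither fact is new, and we prove both in a few lines. The first is Morrey's inequality; see [3], Chapter 7, and see [13] for statistical uses of Sobolev inequalities. The second expresses the smoothness of $L_p$-norms; see Pinelis [8] and Dümbgen, van de Geer, Veraar and Wellner [2]. Their combination is close in spirit to Zinn's [14] treatment of sums of independent Lipschitz processes. Our contribution is to observe that it removes the difficulty described above. We retain from [6] the weighted norms, the linearization of $\psi$ and the identity used in Lemma 4.2. The bound on the Lagrange multiplier of the weights is Owen's [7], and averaging the empirical process over shifts follows [11].

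Residual-based kernel estimators have also been studied in other norms and for other purposes. Kato [4] obtains sup-norm rates by empirical process methods. Schick and Wefelmeyer [9] obtain $L_2$-rates for linear processes. Truquet [10] estimates the stationary density, combining a first-order expansion with martingale and coupling arguments under $nb^{3+\delta}\to\infty$ and third moments. Our comparison with [5] rests on the account of its results in [6]; we did not have access to its proofs.

Section 2 states the two theorems and derives them from a lemma on density estimators. That lemma is proved in Section 3. Section 4 contains the martingale inequality and a lemma on shifts. Apart from standard real analysis, we use only the ergodic theorem, the martingale central limit theorem and basic facts on weak convergence and Donsker classes.

**2. Von Mises processes of residuals.** Let $X_{1-p},\dots,X_n$ come from a stationary ergodic process $X_i=r_\vartheta(\mathbf X_{i-1})+\varepsilon_i$, where $\mathbf X_{i-1}=(X_{i-p},\dots,X_{i-1})$ and $\vartheta\in\mathbb R^d$. The $\varepsilon_i$ are i.i.d., independent of $\mathbf X_0$ and centered, with finite variance $\sigma^2$, distribution $F$ and positive density $f$. We abbreviate $(\mathbf X_0,\varepsilon_1)$ by $(\mathbf X,\varepsilon)$.

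Let $\tilde\vartheta$ be an estimator with $t=\tilde\vartheta-\vartheta=O_p(n^{-1/2})$, and let $\tilde\varepsilon_i=X_i-r_{\tilde\vartheta}(\mathbf X_{i-1})$. With $b=b_n$ and $k_b(y)=k(y/b)/b$, put

$$\hat f(y)=\frac1n\sum_{i=1}^n k_b(y-\varepsilon_i),\quad \tilde f(y)=\frac1n\sum_{i=1}^n k_b(y-\tilde\varepsilon_i),\quad \tilde f_w(y)=\frac1n\sum_{i=1}^n w_ik_b(y-\tilde\varepsilon_i).$$

Here $w_i=1/(1+\tilde\lambda\tilde\varepsilon_i)$, and $\tilde\lambda$ makes all weights positive and $\sum w_i\tilde\varepsilon_i$ zero. If no such value exists, $\tilde\lambda=0$. Statements about nonmeasurable suprema refer to outer probability.

ASSUMPTION V. The function $V\ge1$ is measurable, and $W(y)=(1+|y|)^\alpha V^2(y)$ is $F$-integrable for some $\alpha>1$. The map $s\mapsto\sup_y|V(y+s)-V(y)|/V(y)$ is bounded on compact sets.

ASSUMPTION F. The density $f$ is absolutely continuous, and $\ell=-f'/f$ belongs to $L_2(F)$.

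ASSUMPTION R. The map $\tau\mapsto r_\tau(\mathbf x)$ has a gradient $\dot r_\vartheta(\mathbf x)$ at $\vartheta$, with $E[|\dot r_\vartheta(\mathbf X)|^2]<\infty$. For every $C$,

$$\sup_{|u|\le Cn^{-1/2}}\sum_{i=1}^n\big(r_{\vartheta+u}(\mathbf X_{i-1})-r_\vartheta(\mathbf X_{i-1})-\dot r_\vartheta(\mathbf X_{i-1})^\top u\big)^2=O_p(n^{-2/3}).$$

ASSUMPTION K. The kernel $k$ is a continuously differentiable symmetric density vanishing outside $[-1,1]$.

ASSUMPTION B. We have $nb^4\to0$ and $nb^3\to\infty$.

Each assumption is implied by the one with the same letter in [6]. For B, note that $d_*\ge70/19>3$.

From now on $b\le1$, and $K$ denotes constants that do not depend on $n$ and may change from line to line. For $v\in\{V,V^2,W\}$ let $\|g\|_v=\int v|g|$, and let $\|g\|=(\int W|g|^2)^{1/2}$. The Cauchy–Schwarz inequality gives $\|f'\|_V<\infty$ and, because $\alpha>1$,

$$\|g\|_V\le K\|g\|.\tag{2.1}$$

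Each of the three weights satisfies $v(y+s)\le Kv(y)$ for $|s|\le2$. Consequently,

$$\|g(\cdot-x+s)\|_v\le Kv(x)\int|g|\qquad\text{if } |s|\le1\text{ and }g=0\text{ outside }[-1,1],\tag{2.2}$$

$$\|g(\cdot+s)-g\|_v\to0\quad\text{as }s\to0\qquad\text{if }\|g\|_v<\infty.\tag{2.3}$$

Indeed, (2.3) holds on the dense set of continuous functions with compact support, and shifts by $|s|\le1$ are uniformly bounded operators.

Write $\mu=E[\dot r_\vartheta(\mathbf X)]$, $\bar\varepsilon=n^{-1}\sum\varepsilon_i$ and $\xi(y)=yf(y)$. The next lemma is proved in Section 3.

LEMMA 2.1. *Under Assumptions* B, F, K, R *and* V,

$$\|\hat f-f\|_V=o_p(n^{-1/4}),\tag{2.4}$$

$$\|\tilde f-\hat f-f'\mu^\top t\|_V=o_p(n^{-1/2}),\tag{2.5}$$

$$\|\tilde f_w-\tilde f+\sigma^{-2}\xi\,(\bar\varepsilon-\mu^\top t)\|_V=o_p(n^{-1/2}).\tag{2.6}$$

Let $\mathcal H$ be a class of measurable functions on $\mathbb R^m$ with envelope $V(y_1)\cdots V(y_m)$. For $h\in\mathcal H$ define

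$$\bar h(y)=\sum_{j=1}^m E[h(\varepsilon_1,\dots,\varepsilon_{j-1},y,\varepsilon_{j+1},\dots,\varepsilon_m)].$$

Then $|\bar h|\le KV$, with $K$ independent of $h$. For $g\in L_2(F)$ put

$$c(g)=\sigma^{-2}E[\varepsilon g(\varepsilon)],\qquad B(g)=E[g(\varepsilon)\ell(\varepsilon)]\,\mu,$$

$$g^*=g-E[g(\varepsilon)],\qquad g^\#(y)=g^*(y)-c(g)y.$$

Integration by parts gives $E[\ell(\varepsilon)]=0$ and $E[\varepsilon\ell(\varepsilon)]=1$. Hence $B(g^*)=B(g)$ and $B(g^\#)=B(g)-c(g)\mu$. Finally, let $U_n(g)=\int g\hat f-n^{-1}\sum g(\varepsilon_i)$.

THEOREM 2.1. *Under Assumptions* B, F, K, R *and* V,

$$\sup_{h\in\mathcal H}\Big|\psi(h,\tilde f)-\psi(h,f)-\frac1n\sum_{i=1}^n\bar h^*(\varepsilon_i)+B(\bar h^*)^\top t-U_n(\bar h)\Big|=o_p(n^{-1/2}),$$

$$\sup_{h\in\mathcal H}\Big|\psi(h,\tilde f_w)-\psi(h,f)-\frac1n\sum_{i=1}^n\bar h^\#(\varepsilon_i)+B(\bar h^\#)^\top t-U_n(\bar h)\Big|=o_p(n^{-1/2}).$$

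PROOF. Let $g$ be $\tilde f$ or $\tilde f_w$. Lemma 2.1 gives $\|g-f\|_V=o_p(n^{-1/4})$. Multiplying out $\prod_j(f+(g-f))(y_j)$, we obtain

$$\Big|\psi(h,g)-\psi(h,f)-\int\bar h\,(g-f)\Big|\le\sum_{j=2}^m\binom mj\|g-f\|_V^j\|f\|_V^{m-j}=o_p(n^{-1/2}).$$

Now integrate the expansions (2.5) and (2.6) against $\bar h$, using $|\bar h|\le KV$. Uniformly in $h$,

$$\psi(h,\tilde f)-\psi(h,f)=\int\bar h\,(\hat f-f)-B(\bar h^*)^\top t+o_p(n^{-1/2}),\tag{2.7}$$

$$\psi(h,\tilde f_w)-\psi(h,f)=\int\bar h\,(\hat f-f)-c(\bar h)\bar\varepsilon-B(\bar h^\#)^\top t+o_p(n^{-1/2}).\tag{2.8}$$

These are the assertions, since $\int\bar h\,(\hat f-f)=U_n(\bar h)+n^{-1}\sum\bar h^*(\varepsilon_i)$. □

For prediction, $h$ must be allowed to depend on the parameter. Let $\mathcal H=\{h_{\tau,q}:|\tau-\vartheta|\le\Delta,\ q\in\mathcal Q\}$ for some $\Delta>0$, and denote the norm of $L_2(F)$ by $\|\cdot\|_F$.

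We call $\tilde\vartheta$ *asymptotically linear* with influence function $\varphi$ if

$$t=\frac1n\sum_{i=1}^n\varphi(\mathbf X_{i-1},\varepsilon_i)+o_p(n^{-1/2}),$$

where $\varphi(\mathbf X,\varepsilon)$ is square-integrable and $E(\varphi(\mathbf X,\varepsilon)\mid\mathbf X)=0$. We call $\varphi$ *orthogonal to* $\mathcal V=\{g^\#:g\in L_2(F)\}$ if $E[\varphi(\mathbf X,\varepsilon)g(\varepsilon)]=0$ for all $g\in\mathcal V$.

THEOREM 2.2. *Let Assumptions* B, F, K, R *and* V *hold, and let $\mathcal H$ have envelope $V(y_1)\cdots V(y_m)$. Suppose that $\{\bar h(\cdot+s):h\in\mathcal H,\ |s|\le\eta\}$ is $F$-Donsker for some $\eta>0$. Suppose also that, for some vectors $\Psi_q$ and as $\tau\to\vartheta$ and $s\to0$,*

$$\sup_q|\psi(h_{\tau,q},f)-\psi(h_{\vartheta,q},f)-\Psi_q^\top(\tau-\vartheta)|=o(|\tau-\vartheta|),\tag{2.9}$$

$$\sup_q\|\bar h_{\tau,q}-\bar h_{\vartheta,q}\|_F\to0,\tag{2.10}$$

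$$\sup_{h\in\mathcal H}\Big|\int\bar h(y)\big(f(y-s)-f(y)+sf'(y)\big)\,dy\Big|=O(s^2).\tag{2.11}$$

*Put $D_q^*=\Psi_q-B(\bar h^*_{\vartheta,q})$ and $D_q^\#=\Psi_q-B(\bar h^\#_{\vartheta,q})$. Then, uniformly in $q\in\mathcal Q$,*

$$\psi(h_{\tilde\vartheta,q},\tilde f)=\psi(h_{\vartheta,q},f)+\frac1n\sum_{i=1}^n\bar h^*_{\vartheta,q}(\varepsilon_i)+(D_q^*)^\top t+o_p(n^{-1/2}),$$

$$\psi(h_{\tilde\vartheta,q},\tilde f_w)=\psi(h_{\vartheta,q},f)+\frac1n\sum_{i=1}^n\bar h^\#_{\vartheta,q}(\varepsilon_i)+(D_q^\#)^\top t+o_p(n^{-1/2}).$$

*If, moreover, $\tilde\vartheta$ is asymptotically linear with $\varphi$ orthogonal to $\mathcal V$, then $n^{1/2}(\psi(h_{\tilde\vartheta,q},\tilde f_w)-\psi(h_{\vartheta,q},f))$ converges weakly in $\ell_\infty(\mathcal Q)$ to a centered Gaussian process with covariance*

$$E[\bar h^\#_{\vartheta,q}(\varepsilon)\bar h^\#_{\vartheta,q'}(\varepsilon)]+(D_q^\#)^\top E[\varphi(\mathbf X,\varepsilon)\varphi(\mathbf X,\varepsilon)^\top]D_{q'}^\#.$$

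PROOF. Let $\mathbb G_ng=n^{-1/2}\sum g^*(\varepsilon_i)$. A Donsker class with bounded means is totally bounded in $L_2(F)$. It is also asymptotically equicontinuous: for $\eta_n\to0$, the supremum of $|\mathbb G_ng_1-\mathbb G_ng_2|$ over its members with $\|g_1-g_2\|_F\le\eta_n$ is $o_p(1)$. See [12], Section 2.1.2.

By Lemma 4.2 and (2.10),

$$\sup_q\sup_{|x|\le1}\|\bar h_{\tilde\vartheta,q}(\cdot+bx)-\bar h_{\vartheta,q}\|_F=o_p(1).$$

Thus $\mathbb G_n\bar h_{\tilde\vartheta,q}(\cdot+bx)=\mathbb G_n\bar h_{\vartheta,q}+o_p(1)$, uniformly in $q$ and $|x|\le1$. Since $\int xk(x)\,dx=0$, every $h\in\mathcal H$ satisfies

$$\int\bar h\,(\hat f-f)=\int\Big[n^{-1/2}\mathbb G_n\bar h(\cdot+bx)+\int\bar h(y)\big(f(y-bx)-f(y)+bxf'(y)\big)dy\Big]k(x)\,dx.$$

The inner integral is $O(b^2)=o(n^{-1/2})$ by (2.11). Therefore, uniformly in $q$,

$$\int\bar h_{\tilde\vartheta,q}\,(\hat f-f)=n^{-1/2}\mathbb G_n\bar h_{\vartheta,q}+o_p(n^{-1/2}).$$

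Insert this in (2.7) and (2.8) with $h=h_{\tilde\vartheta,q}$. The functionals $c$ and $B$ are bounded and linear on $L_2(F)$. By (2.10), we may therefore replace $\tilde\vartheta$ with $\vartheta$ in the coefficients of $\bar\varepsilon$ and $t$. Adding (2.9) gives both expansions.

For the last assertion, the leading term of the standardized process is

$$\mathbb G_n\bar h_{\vartheta,q}-c(\bar h_{\vartheta,q})\,n^{1/2}\bar\varepsilon+(D_q^\#)^\top n^{1/2}t.$$

The coefficients are bounded in $q$. For $\Psi_q$ this follows from $|\psi(h,f)|\le\|f\|_V^m$ and (2.9), applied with one small fixed step in each coordinate direction. The process is thus asymptotically tight.

Normalized sums of stationary ergodic square-integrable martingale differences are asymptotically normal [1]. Applied to linear combinations of $\bar h^\#_{\vartheta,q}(\varepsilon_i)+(D_q^\#)^\top\varphi(\mathbf X_{i-1},\varepsilon_i)$, this gives convergence of the finite-dimensional distributions. The mixed terms in the covariance vanish by orthogonality. Asymptotic tightness and finite-dimensional convergence imply weak convergence ([12], Theorem 1.5.4). □

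The applications in Sections 3–6 of [6] proceed from these expansions, and we do not repeat them. The following example shows how the theorem is used.

EXAMPLE 2.1. For the conditional distribution function of $X_{n+1}$ given $\mathbf X_n=\mathbf x$, take $m=1$, $V=1$ and $h_{\tau,q}(y)=\mathbf 1[y\le q-r_\tau(\mathbf x)]$, $q\in\mathbb R$. Indicators of half-lines form a Donsker class. If $f$ is Lipschitz, then $F(y+s)-F(y)-sf(y)=O(s^2)$ uniformly in $y$, and (2.9)–(2.11) hold with $\Psi_q=-f(q-r_\vartheta(\mathbf x))\dot r_\vartheta(\mathbf x)$. This gives Theorem 3.2 of [6] for the wider range of bandwidths in Assumption B.

**3. Residual-based density estimators.** We now prove Lemma 2.1. Put $f_b=f*k_b$, $Z_i=\dot r_\vartheta(\mathbf X_{i-1})$ and

$$\delta_i=\varepsilon_i-\tilde\varepsilon_i=Z_i^\top t+e_i.$$

Assumption R gives $\sum e_i^2=O_p(n^{-2/3})$. Since the $Z_i$ are identically distributed and square-integrable, $\max|Z_i|=o_p(n^{1/2})$. Hence $\max|Z_i^\top t|$ and $\max|\delta_i|$ are $o_p(1)$. In pathwise bounds we may assume that both are at most one. By the ergodic theorem, $\bar Z=n^{-1}\sum Z_i$ converges to $\mu$, and the averages of $|Z_i|$ and $W(\varepsilon_i)$ are $O_p(1)$.

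PROOF OF (2.4). Independence and (2.2), applied with $g=k_b^2$ and $v=W$, give

$$E\|\hat f-f_b\|^2\le n^{-1}E\|k_b(\cdot-\varepsilon)\|^2\le K/(nb).$$

Integrating $f'$ gives $\|f(\cdot-s)-f\|_V\le K|s|\,\|f'\|_V$ for $|s|\le1$, so $\|f_b-f\|_V\le Kb$. By (2.1) and Assumption B, $\|\hat f-f\|_V=O_p((nb)^{-1/2}+b)=o_p(n^{-1/4})$. □

PROOF OF (2.5). We have the identity

$$\tilde f-\hat f-f'\bar Z^\top t=T_1+T_2+M(t)-M(0),$$

where

$$\begin{aligned}
T_1&=\frac1n\sum_{i=1}^n\big(k_b(\cdot-\varepsilon_i+\delta_i)-k_b(\cdot-\varepsilon_i+Z_i^\top t)\big),\\
T_2&=\frac1n\sum_{i=1}^n\big(f_b(\cdot+Z_i^\top t)-f_b-f'Z_i^\top t\big),\\
M(u)&=\frac1n\sum_{i=1}^n\big(k_b(\cdot-\varepsilon_i+Z_i^\top u)-f_b(\cdot+Z_i^\top u)\big).
\end{aligned}$$

As $\bar Z\to\mu$, it suffices to show that $T_1$, $T_2$ and $M(t)-M(0)$ have $V$-norm $o_p(n^{-1/2})$.

The $i$th summand of $T_1$ is the integral of $k_b'(\cdot-\varepsilon_i+s)$ over an interval of length $|e_i|$ within $[-1,1]$. By (2.2) and the Cauchy–Schwarz inequality,

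$$\|T_1\|_V\le\frac K{nb}\sum_{i=1}^nV(\varepsilon_i)|e_i|=O_p(b^{-1}n^{-5/6})=o_p(n^{-1/2}).$$

For $T_2$, let $\omega(a)=\sup_{|s|\le a}\|f'(\cdot+s)-f'\|_V$. By (2.3), $\omega(a)\to0$ as $a\to0$. Since $f_b'=f'*k_b$, we have $\|f_b'(\cdot+s)-f'\|_V\le\omega(|s|+b)$. Integration in $s$ yields

$$\|T_2\|_V\le|t|\,\omega\big(\max|Z_i^\top t|+b\big)\,\frac1n\sum_{i=1}^n|Z_i|=o_p(n^{-1/2}).$$

For $M$, fix $C>0$ and put $\rho=Cn^{-1/2}$ and $z_i=Z_i\mathbf 1[\rho|Z_i|\le1]$. We apply Lemma 4.1, with $\mathcal F_i=\sigma(\mathbf X_0,\varepsilon_1,\dots,\varepsilon_i)$, to

$$Y_i(u,y)=k_b(y-\varepsilon_i+z_i^\top u)-f_b(y+z_i^\top u),\qquad|u|\le\rho.$$

The gradient in $u$ is

$$\dot Y_i(u,y)=z_i\big(k_b'(y-\varepsilon_i+z_i^\top u)-f_b'(y+z_i^\top u)\big).$$

It has conditional mean zero given $\mathcal F_{i-1}$, because $z_i$ is $\mathcal F_{i-1}$-measurable and $f_b'(y)=E[k_b'(y-\varepsilon)]$.

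For $|s|\le1$, inequality (2.2) with $g=(k_b')^2$ gives $\|k_b'(\cdot-x+s)\|^2\le Kb^{-3}W(x)$. Jensen's inequality then gives $\|f_b'(\cdot+s)\|^2\le Kb^{-3}$. So we can take $L_i^2=Kb^{-3}|Z_i|^2W(\varepsilon_i)$, whose mean is $O(b^{-3})$ by independence. Lemma 4.1 shows that

$$E\sup_{|u|\le\rho}\Big\|\frac1n\sum_{i=1}^n\big(Y_i(u,\cdot)-Y_i(0,\cdot)\big)\Big\|^2\le\frac{K\rho^2}{nb^3}=o(n^{-1}).$$

With probability tending to one, $z_i=Z_i$ for all $i$, and the average in this display equals $M(u)-M(0)$. Also, $\limsup_nP(|t|>\rho)$ is arbitrarily small for large $C$. By (2.1), $\|M(t)-M(0)\|_V=o_p(n^{-1/2})$. □

PROOF OF (2.6). With probability tending to one, the residuals take both signs. Then $\lambda\mapsto\sum\tilde\varepsilon_i/(1+\lambda\tilde\varepsilon_i)$ runs continuously from $+\infty$ to $-\infty$ on the interval where all denominators are positive. Hence $\sum w_i\tilde\varepsilon_i=0$.

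The bounds on $\delta_i$ and $e_i$ give

$$A_n=\frac1n\sum_{i=1}^n\tilde\varepsilon_i=\bar\varepsilon-\mu^\top t+o_p(n^{-1/2}),\qquad s_n^2=\frac1n\sum_{i=1}^n\tilde\varepsilon_i^2=\sigma^2+o_p(1),$$

and $\beta_n=\max|\tilde\varepsilon_i|=o_p(n^{1/2})$. From $1-w_i=\tilde\lambda w_i\tilde\varepsilon_i$ we get $A_n=\tilde\lambda\,n^{-1}\sum w_i\tilde\varepsilon_i^2$. Since $w_i\ge1/(1+|\tilde\lambda|\beta_n)$, this implies

$$|\tilde\lambda|s_n^2\le|A_n|(1+|\tilde\lambda|\beta_n).$$

As $A_n\beta_n=o_p(1)$, we obtain $\tilde\lambda=O_p(n^{-1/2})$. Therefore $\max|w_i-1|=o_p(1)$ and

$$\tilde\lambda=\sigma^{-2}(\bar\varepsilon-\mu^\top t)+o_p(n^{-1/2}).$$

The same relation for $1-w_i$ gives

$$\tilde f_w-\tilde f=-\tilde\lambda\tilde\xi,\qquad\tilde\xi(y)=\frac1n\sum_{i=1}^nw_i\tilde\varepsilon_ik_b(y-\tilde\varepsilon_i).$$

It remains to show that $\|\tilde\xi-\xi\|_V=o_p(1)$. Only indices with $|y-\tilde\varepsilon_i|\le b$ contribute to $\tilde\xi(y)$. Thus $|\tilde\xi(y)-y\tilde f(y)|\le a_n(1+|y|)\tilde f(y)$, where $a_n=b\max w_i+\max|w_i-1|=o_p(1)$. Moreover, $(1+|y|)V(y)\le W(y)$, and $|y|V(y)\le CV(y)+C^{1-\alpha}W(y)$ for $C\ge1$. It follows that

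$$\|\tilde\xi-\xi\|_V\le a_n\|\tilde f\|_W+C\|\tilde f-f\|_V+C^{1-\alpha}\big(\|\tilde f\|_W+\|f\|_W\big).$$

By (2.2), $\|\tilde f\|_W\le Kn^{-1}\sum W(\varepsilon_i)=O_p(1)$. By (2.4) and (2.5), $\|\tilde f-f\|_V=o_p(1)$. Let $n\to\infty$ and then $C\to\infty$. □

**4. Technical details.** The first lemma is the maximal inequality used in Section 3. It requires only second moments, for every $d$. As before, $\|g\|^2=\int W|g|^2$, also for vector-valued $g$, and $\langle\cdot,\cdot\rangle$ is the associated inner product.

LEMMA 4.1. *Let $\mathcal F_0\subset\dots\subset\mathcal F_n$ be $\sigma$-fields and let $\mathcal B=\{u\in\mathbb R^d:|u|\le\rho\}$. Let $Y_i(u,y)$ be a random function on $\mathcal B\times\mathbb R$, jointly measurable with respect to $\mathcal F_i$ and the Borel sets, and continuously differentiable in $u$ with gradient $\dot Y_i$. Suppose that, for all $u$ and $y$,*

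$$E(\dot Y_i(u,y)\mid\mathcal F_{i-1})=0\quad\text{and}\quad\|\dot Y_i(u,\cdot)\|\le L_i,$$

*where $E[L_i^2]<\infty$. Then $S(u)=\sum_{i=1}^nY_i(u,\cdot)$ satisfies*

$$E\sup_{u\in\mathcal B}\|S(u)-S(0)\|^2\le64(2d-1)\rho^2\sum_{i=1}^nE[L_i^2].$$

PROOF. Let $\nu$ be the uniform distribution on $\mathcal B$. For a function $g$ on $\mathcal B\times\mathbb R$, put

$$N(g)=\Big(\int\|g(u,\cdot)\|^{2d}\,\nu(du)\Big)^{1/(2d)}.$$

With $\dot S=\sum\dot Y_i$, the assertion follows from the two inequalities

$$\sup_{u\in\mathcal B}\|S(u)-S(0)\|\le8\rho N(\dot S),\tag{4.1}$$

$$E[N^2(\dot S)]\le(2d-1)\sum_{i=1}^nE[N^2(\dot Y_i)].\tag{4.2}$$

To prove (4.1), fix $u\in\mathcal B$ and $0<s\le1$. If $x$ has distribution $\nu$, then $u+s(x-u)$ is uniform on a ball of radius $s\rho$ inside $\mathcal B$, so its $\nu$-density is at most $s^{-d}$. By Hölder's inequality, the mean of $\|\dot S(u+s(x-u))\|$ is at most $s^{-1/2}N(\dot S)$. Integrating the gradient along the segment from $u$ to $x$ gives

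$$\int\|S(x)-S(u)\|\,\nu(dx)\le2\rho\int_0^1s^{-1/2}\,ds\;N(\dot S)=4\rho N(\dot S).$$

Adding this bound to the one for $u=0$ yields (4.1).

To prove (4.2), take $g$ and $\gamma$ with finite $N$-norm, and consider the polynomial $\phi(s)=N^{2d}(g+s\gamma)$. Differentiating twice and using the Cauchy–Schwarz and Hölder inequalities, we get

$$\phi''(s)\le2d(2d-1)\int\|g+s\gamma\|^{2d-2}\|\gamma\|^2\,d\nu\le2d(2d-1)\,\phi(s)^{1-1/d}N^2(\gamma).$$

If $\phi$ has no zero, then

$$(\phi^{1/d})''\le d^{-1}\phi^{1/d-1}\phi''\le2(2d-1)N^2(\gamma).$$

If $\phi(s_0)=0$, then $\phi^{1/d}(s)=(s-s_0)^2N^2(\gamma)$, and the same final bound holds. In either case, Taylor's formula gives

$$N^2(g+\gamma)\le N^2(g)+\Lambda_g(\gamma)+(2d-1)N^2(\gamma),$$

where

$$\Lambda_g(\gamma)=2N^{2-2d}(g)\int\|g\|^{2d-2}\langle g,\gamma\rangle\,d\nu,$$

with $\Lambda_g=0$ if $N(g)=0$.

Take $g=\sum_{j<i}\dot Y_j$ and $\gamma=\dot Y_i$. Then $\Lambda_g(\gamma)$ is the integral of $\dot Y_i(u,y)$ against an $\mathcal F_{i-1}$-measurable function. By Hölder's inequality, the corresponding integral of absolute values is at most $2N(g)L_i$, which has finite mean. So $E[\Lambda_g(\gamma)]=0$ by Fubini's theorem. Taking expectations and summing over $i$ proves (4.2). □

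The second lemma was used in Theorem 2.2 to compare a function with its shifts.

LEMMA 4.2. *Let Assumption* V *hold. If $\mathcal G$ is totally bounded in $L_2(F)$ and has envelope $KV$, then $\sup_{g\in\mathcal G}\|g(\cdot+s)-g\|_F\to0$ as $s\to0$.*

PROOF. With $\chi=f^{1/2}$, write

$$\big(g(\cdot+s)-g\big)\chi=\big((g\chi)(\cdot+s)-g\chi\big)+g(\cdot+s)\big(\chi-\chi(\cdot+s)\big).$$

Shifts are isometries of $L_2(\mathbb R)$ that converge pointwise to the identity as $s\to0$. They therefore converge uniformly on the totally bounded set $\{g\chi:g\in\mathcal G\}$, which takes care of the first term. For $|s|\le1$, the squared $L_2(\mathbb R)$-norm of the second term is at most $K\|f(\cdot+s)-f\|_{V^2}$. This tends to zero by (2.3). □
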